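\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\title{Proximal realizations of uniformly recurrent subgroups}
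\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matte Bon and Tsankov proved that every uniformly recurrent subgroup (URS) is the set of stabilizers of a minimal flow. We show that for countable groups, and more generally for second countable groups that are real or $p$-adic Lie modulo a compact normal subgroup, the flow can be chosen so that any two points with the same stabilizer are proximal up to a bounded shift along an orbit. It follows that a URS of such a group comes from a minimal proximal flow if and only if it is proximal and satisfies a relative form of the ICC property. These statements fail for general locally compact groups, and we give a necessary and sufficient condition for proximal realizability that is valid for all second countable ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group, assumed second countable throughout the paper. A \emph{flow} is a continuous action of $G$ on a compact Hausdorff space. One example is the conjugation action on the space $\Sub(G)$ of closed subgroups with the Chabauty topology. Its minimal subflows are the \emph{uniformly recurrent subgroups} (URS) of Glasner and Weiss \cite{GW}. If $X$ is a minimal flow, the closure of the image of the map $\stab\colon x\mapsto G_x$ contains exactly one URS, the \emph{stabilizer URS} of $X$.

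Call a minimal flow a \emph{realization} of a URS $\cH$ if its stabilizer map is continuous and has image $\cH$. Answering a question from \cite{GW}, Matte Bon and Tsankov \cite{MT} proved that every URS has a metrizable realization. They also constructed a largest realization, which factors onto all the others. We are interested in the opposite extreme: how close can the extension $\stab\colon X\to\cH$ be to a proximal one? In particular, which URSs come from minimal proximal flows? Recall that two points $x,x'$ are \emph{proximal} if the orbit closure of $(x,x')$ meets the diagonal. A flow is proximal if all pairs of points are, and an extension is proximal if all pairs in a common fiber are.

There is an algebraic obstruction. An element $g$ of the normalizer $N_G(H)$ acts on $G/H$ by $tH\mapsto tgH$. We say that $g$ is \emph{bounded} (relative to $H$) if there is a compact $Q\sub G$ such that $tgH\sub QtH$ for all $t\in G$. We say that $g$ is \emph{pinched} if for every identity neighborhood $V$ there is $t\in G$ with $tgH\sub VtH$. If $g$ is bounded and not pinched, and $x$ is a point with stabilizer $H$ in any realization, then $x$ and $gx$ have the same stabilizer and are not proximal (Lemma~\ref{l:pinched}). Our main result provides, for every URS, a realization in which this is the only source of non-proximality.

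\begin{theorem}\label{t:main}
Suppose that $G$ has a compact normal subgroup $W$ such that $G/W$ is a real or $p$-adic Lie group. Then every URS of $G$ has a metrizable realization $X$ with the following property: if $x,x'\in X$ have the same stabilizer $H$, then $x'$ is proximal to $gx$ for some bounded $g\in N_G(H)$.
\end{theorem}

Lie groups are not assumed to be connected or compactly generated. Thus the theorem covers all countable discrete groups and, by the Gleason--Yamabe theorem, all almost connected groups. The flow that we construct is small in a precise sense: every factor map from it to another realization of the same URS is proximal (Remark~\ref{r:small}).

Say that a URS $\cH$ is \emph{ICC} if for every $H\in\cH$, every bounded element of $N_G(H)$ is pinched. For discrete $G$, this means that no element of $N_G(H)\setminus H$ is bounded. For the trivial URS of a discrete group, it is the usual infinite conjugacy class property.

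\begin{cor}\label{c:proximal}
Let $G$ be as in Theorem~\ref{t:main} and let $\cH$ be a URS of $G$.
\begin{enumerate}
\item $\cH$ has a realization that is a proximal extension of $\cH$ under the stabilizer map if and only if $\cH$ is ICC.
\item $\cH$ is the stabilizer URS of a minimal proximal flow if and only if $\cH$ is ICC and the flow $\cH$ is proximal.
\end{enumerate}
In both cases, the flow can be taken to be a metrizable realization.
\end{cor}

The theorem of \cite{MT} holds for all locally compact groups and, if one gives up minimality, for all closed invariant subsets of $\Sub(G)$. Theorem~\ref{t:main} cannot be extended to either of these settings. It fails for the automorphism group of a regular tree, as does Corollary~\ref{c:proximal}, and its analogue for closed invariant subsets fails for a countable abelian group (Section~\ref{s:sharp}). Our construction nevertheless applies to every second countable locally compact group. In that generality, it gives a necessary and sufficient condition for a URS to come from a minimal proximal flow, in which ICC is replaced by a covering condition on one coset space (Theorem~\ref{t:general}). We have no similar characterization for the conclusion of Theorem~\ref{t:main}, and we do not treat groups that are not second countable.

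\subsection*{Related work}
Realization theorems were obtained independently of \cite{MT} by Elek \cite{E1} for finitely generated groups and by Kawabe \cite{Ka} for amenable URSs of countable groups. Elek also studied invariant measures and Borel universality for such actions \cite{E1,E2}. Le Boudec and Tsankov \cite{LT} generalized \cite{MT} by showing that every flow has an irreducible extension with continuous stabilizer map; we use this at the end of our construction. These constructions do not describe the proximal pairs in the fibers of the stabilizer map.

The closest precedents concern the trivial URS. For this URS and countable $G$, Corollary~\ref{c:proximal} is due to Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}, who built on the work of Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV}. For the trivial URS of $\Z$, the conclusion of Theorem~\ref{t:main} is satisfied by the POD flows of Furstenberg, Keynes and Shapiro \cite{FKS} and by King's doubly minimal flows \cite{Ki}; see \cite{BDP} for doubly minimal actions of $\Z^d$.

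We borrow several ideas. Forcing any two configurations to share a marker, by means of random blocks of two sizes, comes from \cite{FTV}. Property (P1) below is a relative of the separated covering property of \cite{GTWZ}, and the use of the Lov\'asz local lemma for such properties is due to Bernshteyn \cite{Be}. The metrics on coset spaces and the reduction to a metrizable flow follow \cite{MT}.

\section{Proof of Theorem \ref{t:main}}

In Sections \ref{s:cov}--\ref{s:flow}, we construct the flow from two covering properties of a coset space, with no Lie hypothesis on $G$. These properties are verified in Sections \ref{s:slow} and \ref{s:lie}.

\subsection{Two covering properties}\label{s:cov}
By Struble's theorem \cite{St}, the topology of $G$ is induced by a metric $\nm{ab^{-1}}$, where $\nm{\cdot}$ is a symmetric, subadditive function whose balls $B_r=\{g:\nm g\le r\}$ are compact. On each coset space $G/H$, define metrics
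\[
d(z,w)=\min\{\nm g: gz=w\},\qquad d_n(z,w)=\max_{t\in B_n}d(tz,tw)\quad(n\ge0).
\]
Then $d=d_0\le d_n$, $d(z,tz)\le\nm t$, and $d_n(tz,tw)\le d_{n+\nm t}(z,w)$. The distance between two sets is the infimum of the distances between their points. Metric notions refer to $d$ unless stated otherwise. A set is \emph{$R$-separated} if its distinct points are at distance $>R$. For $F\sub G$, the phrase ``$Fz$ is $R$-separated'' includes the requirement that $f\mapsto fz$ be injective on $F$.

Fix a URS $\cH$ and $H_0\in\cH$, and put
\[
Z=G/H_0,\qquad o=H_0\in Z,\qquad N=N_G(H_0),\qquad Z_U=\{z\in Z:G_z\in U\}
\]
for $U\sub\cH$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item\label{b:cont} The number $d_n(az,bz)$ depends only on $(G_z,a,b)\in\Sub(G)\times G^2$, and it does so continuously.
\item\label{b:lim} Let $p_i\in Z$ and $g_i\to g$. If the stabilizers of $p_i$ and of $g_ip_i$ tend to $H_0$, then $g\in N$ and $d_n(ap_i,bg_ip_i)\to d_n(ao,bgo)$ for all $a,b,n$.
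\item\label{b:unif} For every $n$, there is $\eps_n>0$ such that $d(z,w)<\eps_n$ implies $d_n(z,w)<1$.
\item\label{b:geom} The size of an $\eps$-separated subset of a ball of radius $r$ is bounded in terms of $\eps>0$ and $r$.
\item\label{b:room} Let $U\sub\cH$ be open and non-empty. There is $\ell$ such that every ball of radius $\ell$ in $Z$ meets $Z_U$. If $Z$ is not compact, then for every $R$ there is $\ell$ such that every ball of radius $\ell$ contains four $R$-separated points of $Z_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(az,bz)=\min_{h\in G_z}\nm{bha^{-1}}$. This is continuous because $\nm\cdot$ is continuous and proper, and \ref{b:cont} and \ref{b:lim} follow. Items \ref{b:unif} and \ref{b:geom} follow from the compactness of balls in $G$, since $d(tz,tgz)\le\nm{tgt^{-1}}$ and $d(az,bz)\le\nm{ba^{-1}}$. The first part of \ref{b:room} holds because finitely many translates of $U$ cover $\cH$. If $Z$ is not compact, $Z_U$ is therefore unbounded and contains four $R$-separated points $t_io$. By \ref{b:cont}, the points $t_iz$ have the same properties for all $z\in Z_{U'}$, where $U'$ is a neighborhood of $H_0$. Now apply the first part to $U'$.
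\end{proof}

For a fixed $\beta>0$, consider the following properties. In them, $U$ and $U'$ denote open neighborhoods of $H_0$ in $\cH$.

\begin{enumerate}[label=(P\arabic*)]
\item For all $n,R,U$, there are $U'$ and a finite set $F\sub G$ containing $1$ with the following properties. For every $z\in Z_{U'}$, the set $Fz$ is an $R$-separated subset of $Z_U$. For every $L$, there is a finite $R$-separated set $D\sub Z_U$ such that
\[
d_n(Fz,D)<\beta\quad\text{for all }z\in Z_{U'}\cap B_Lo.
\]
\item For all $\theta$ and $U$, there is $\gamma$ such that for all $n$, all $L\ge\theta$ and all compact $Q\sub N$, there is a finite set $E\sub G$, partitioned into \emph{clusters} of size $1$ or $2$, that satisfies:
\begin{enumerate}[label=(\alph*)]
\item $Eo$ is a $\theta$-separated subset of $Z_U$, $d(o,Eo)>L$, and $d(uo,vo)>L$ whenever $u,v$ lie in different clusters;
\item for every $g\in Q$, either $d_n(Ego,Eo)<\beta$, or $d_n(ugo,uo)<\gamma$ for some $u\in E'$. Here $E'$ is the set of $u\in N$ such that $\{u\}$ is a cluster.
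\end{enumerate}
\end{enumerate}

For a flow $X$ and $\gamma\ge0$, let
\[
\Delta_\gamma=\{(x,x')\in X^2: tx'\in B_\gamma tx\text{ for all }t\in G\}.
\]
This set is closed and invariant. Two points $x,x'$ with the same stabilizer $H$ form a pair in some $\Delta_\gamma$ exactly when $x'=gx$ for a bounded $g\in N_G(H)$. A point of a flow is \emph{almost periodic} if its orbit closure is minimal.

\begin{defn}
A realization $X$ is \emph{tight} if every almost periodic pair $(x,x')\in X^2$ with $G_x=G_{x'}$ belongs to $\Delta_\gamma$ for some $\gamma$.
\end{defn}

A tight realization has the property in Theorem~\ref{t:main}. Indeed, suppose that $G_x=G_{x'}$ and take a minimal idempotent $u$ of the enveloping semigroup with $ux=x$ (see \cite[Chapter~6]{Au}). The pair $(x,ux')$ is almost periodic, its coordinates have the same stabilizer, and $x'$ is proximal to $ux'$. The theorem is thus a consequence of the next two propositions.

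\begin{prop}\label{p:construction}
If $Z$ is compact, or if \textup{(P1)} and \textup{(P2)} hold for some $\beta$, then $\cH$ has a tight metrizable realization.
\end{prop}

\begin{prop}\label{p:lie}
If $G$ is as in Theorem~\ref{t:main}, then $H_0\in\cH$ can be chosen so that the hypothesis of Proposition~\ref{p:construction} holds.
\end{prop}

If $Z$ is compact, it is itself a tight realization. So in the construction, we assume that $Z$ is not compact and that (P1) and (P2) hold.

A point of our flow will be a coset space with sparser and sparser sets of markers of levels $0,1,2,\dots$. Each marker of level $m$ carries a copy of a fixed finite pattern $A_m$ of lower markers. The patterns are designed so that any two such configurations on $Z$ have markers of arbitrarily high level in nearly the same position.

\subsection{Patterns}\label{s:patterns}
For $A\sub G\times\N$, write $A[k]=\{a:(a,k)\in A\}$ and $Ag=\{(ag,k):(a,k)\in A\}$. We will construct finite sets $A_0\sub A_1\sub\cdots$ with $A_m\sub G\times\{0,\dots,m\}$ and $A_m[m]=\{1\}$, together with open neighborhoods $U_m$ of $H_0$ and constants $s_m,c_m,R_m$.

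Suppose that these are given up to level $m$. An \emph{$m$-pattern} is a finite set $A\sub G\times\{0,\dots,m\}$ such that $A_ka\sub A$ whenever $(a,k)\in A$. In particular, $A[m]\sub\dots\sub A[0]$. The pattern is \emph{valid at} $z\in Z$ if for every $k\le m$:
\begin{enumerate}[label=(V\arabic*)]
\item $A[k]z$ is an $s_k$-separated subset of $Z_{U_k}$;
\item $d(w,A[k]z)<R_k$ for all $w\in B_{c_k}A[0]z$.
\end{enumerate}
By Lemma~\ref{l:basic}\ref{b:cont}, this is an open condition on $G_z$. \emph{Valid} will mean valid at $o$.

Each level is introduced by the following procedure, which we call \emph{promotion}. Given a valid $(m-1)$-pattern $A\supseteq A_{m-1}$, put $A_m=A\cup\{(1,m)\}$. For $m=0$, we start with $A=\emptyset$ and $s_{-1}=b_{-1}=0$. Let $r_m=\max\{\nm a:a\in A_m[0]\}$. Choose $U_m$ so that $A$ is valid at all points of $Z_{U_m}$ and $U_m$ has diameter at most $2^{-m}$ for a fixed metric on $\cH$. Choose $s_m\ge s_{m-1}+1$. We are free to take $U_m$ smaller and $s_m$ larger at this point. Then set
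\[
\theta_m=2r_m+s_m,\qquad \lambda_m=b_{m-1}+\theta_m,
\]
choose $\ell_m\ge b_{m-1}$ so that every ball of radius $\ell_m$ contains four $2\lambda_m$-separated points of $Z_{U_m}$, and set
\[
b_m=\ell_m+r_m,\qquad c_m=b_m+s_m,\qquad R_m=c_m+2b_m+1.
\]

With these choices, $A_ma$ is a valid $m$-pattern whenever $ao\in Z_{U_m}$. We will repeatedly use the following observation. Let $A$ be a valid $m$-pattern and $A'$ a valid $k$-pattern, with $k\le m$ and $d(A[0]o,A'[0]o)>s_k$. Then $A\cup A'$ satisfies (V1) at all levels and (V2) at the levels up to $k$. In particular, it is valid if $k=m$.

\begin{lemma}\label{l:fill}
For every $L$, every valid $m$-pattern is contained in a valid $m$-pattern $A$ such that $d(z,A[k]o)<R_k$ for all $z\in B_Lo$ and $k\le m$. If this is only required for $k=m$, it can be achieved by adding translates of $A_m$.
\end{lemma}

\begin{proof}
Let $L_0=L$ and $L_l=L_{l-1}+b_l+c_l$. We enlarge the given pattern $A$ in stages $k=m,m-1,\dots,0$. At stage $k$, as long as there is $z\in B_{L_k}o$ with $d(z,A[k]o)\ge R_k$, pick $a$ with $ao\in Z_{U_k}\cap B_{\ell_k}z$ and add $A_ka$ to $A$.

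The new points are within $b_k$ of $z$. By (V2), the old ones are at distance $>c_k=b_k+s_k$ from $z$, so the observation above applies. For $l>k$, the $c_l$-neighborhood of the new points lies in $B_{L_l}o$, which was treated at stage $l$. Hence (V2) holds at level $l$ as well, and $A$ stays valid. Each stage terminates by (V1) and Lemma~\ref{l:basic}\ref{b:geom}. For the last assertion, stop after stage $m$.
\end{proof}

\begin{lemma}\label{l:pair}
Let $k\le m$ and $uo,vo\in Z_{U_k}$, where $u=v$ or $d(uo,vo)>\theta_k$. There is a valid $m$-pattern $A$ with $u,v\in A[k]$ and $A[0]\sub B_{b_m}\{u,v\}$.
\end{lemma}

\begin{proof}
For $m=k$, take $A_ku\cup A_kv$. Suppose that $A$ works for $m-1$. Every ball of radius $\ell_m$ contains a point of $Z_{U_m}$ at distance $>\lambda_m$ from any three prescribed points. So there are $a\in B_{\ell_m}u$ and $a'\in B_{\ell_m}v$ such that $ao$ and $a'o$ lie in $Z_{U_m}$, at distance $>\lambda_m$ from $uo$, from $vo$ and from each other. Then $A\cup A_ma\cup A_ma'$ satisfies (V1), and it satisfies (V2) below level $m$. Its group elements lie in $B_{b_m}\{u,v\}$, so (V2) at level $m$ follows from $c_m+b_m+\ell_m<R_m$.
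\end{proof}

\subsection{The inductive step}\label{s:step}
For every even $n$, fix $k(n)\le n$ in such a way that every natural number occurs as $k(n)$ infinitely often. Once level $k$ is defined, let $\gamma_k$ be the constant given by (P2) for $\theta_k$ and $U_k$. Suppose that the levels up to an even $n$ are defined and write $k=k(n)$. We construct the next two levels.

\subsubsection*{Level $n+1$}
Apply (P1) to $n,\theta_n,U_n$ to obtain $F$ and $U'$. Put
\[
\phi=\max_{f\in F}\nm f,\qquad C=2\phi+\beta+b_n+\theta_n.
\]
Using Lemma~\ref{l:basic}\ref{b:room} for a ball far from $o$, choose $T=\{t_1,t_2,t_3\}$ with $t_1=1$, $To\sub Z_{U'}$ and
\[
2C<d(t_2o,t_3o)<d(o,t_io)-2C\qquad(i=2,3).
\]
Let $\tau=\max_i\nm{t_i}$ and $L=3\tau+3C$. Apply (P2) to $\theta_k,U_k,n,L$ and $Q=N\cap B_C$ to obtain $E$ and $E'$.

Consider the following valid $n$-patterns:
\begin{itemize}
\item $A_nft$, for $f\in F$ and $t\in T$;
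\item $A_nu$, for $u\in E'$;
\item the pattern given by Lemma~\ref{l:pair} for each remaining cluster of $E$.
\end{itemize}
Evaluated at $o$, any two of them are at distance $>s_n$. Indeed, their distance exceeds one of the numbers
\[
\theta_n-2r_n,\qquad 2C-2\phi-2r_n,\qquad L-2b_n,\qquad L-b_n-\tau-\phi-r_n,
\]
and each of these is at least $s_n$. Their union is thus a valid $n$-pattern containing $A_n$. Promote it to $A_{n+1}$. We have
\begin{equation}\label{e:content}
FT\cup E\sub A_{n+1}[k],\qquad E'\sub A_{n+1}[n],\qquad A_{n+1}[0]\sub B_{\phi+b_n}(T\cup E).
\end{equation}
In the promotion, take $s_{n+1}\ge2(r_{n+1}+\tau+C)$, and take $U_{n+1}$ so small that for all $p,p'\in Z$ with stabilizers in $\overline{U_{n+1}}$:
\begin{enumerate}[label=(U\arabic*)]
\item $Tp'\sub Z_{U'}$, and $2C<d(t_2p',t_3p')<d(p,t_ip)-2C$ for $i=2,3$;
\item $d(p,Ep)>L$, and $d(up,vp)>L$ for $u,v$ in different clusters;
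\item if $d(p,p')\le C$, then $d_n(Ep',Ep)<\beta$, or $d_n(up',up)<\gamma_k$ for some $u\in E'$.
\end{enumerate}
Conditions (U1) and (U2) can be ensured by continuity. If (U3) failed for arbitrarily small neighborhoods, we could write $p'=gp$ with $g\in B_C$ and pass to a limit. Lemma~\ref{l:basic}\ref{b:lim} would then give an element of $Q$ violating (P2)(b).

\subsubsection*{Level $n+2$}
By the choice of $F$ and $U'$, there is a finite $\theta_n$-separated set $D\sub Z_{U_n}$ such that
\begin{equation}\label{e:D}
d_n(Fz,D)<\beta\quad\text{for all }z\in Z_{U'}\cap B_{R_{n+1}+\tau}\,o.
\end{equation}
By Lemma~\ref{l:fill}, there is a valid pattern $A^*=\bigcup_{a\in P}A_{n+1}a$, with $1\in P$, such that $d(z,Po)<R_{n+1}$ for all $z$ within $c_{n+1}+r_n$ of $D$. Let
\[
D^*=\{w\in D: d(w,A^*[0]o)>r_n+s_n\}.
\]
For each $w\in D^*$, add to $A^*$ one translate $A_na$ with $ao=w$. The result is a valid $(n+1)$-pattern: the observation before Lemma~\ref{l:fill} applies, and the choice of $P$ gives (V2) at level $n+1$. Enlarge this pattern by Lemma~\ref{l:fill}, applied to the ball $B_no$, and promote it to $A_{n+2}$. This completes the induction.

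\subsection{The flow}\label{s:flow}
Let $\Omega$ be the set of sequences $x=(H_x,x[0],x[1],\dots)$, where $H_x\in\cH$ and each $x[k]$ is a closed subset of $G$ with $x[k]H_x=x[k]$, subject to the following conditions for all $j\le k$. Here and below, we also regard $x[k]$ as a subset of $G/H_x$.
\begin{itemize}
\item The points of $x[k]$ have stabilizers in $\overline{U_k}$, and distinct ones are at distance $\ge s_k$.
\item $B_{R_k}x[k]=G$.
\item $A_k[j]\,x[k]\sub x[j]$; in particular, $x[k]\sub x[j]$.
\end{itemize}
Give the space of closed subsets of $G$ the Chabauty topology. All these conditions are closed, and they are preserved by the action
\[
gx=(gH_xg^{-1},x[0]g^{-1},x[1]g^{-1},\dots).
\]
So $\Omega$ is a metrizable flow, and $H_x$ fixes $x$. By construction, $\Omega$ contains the point $x_\infty$ given by
\[
H_{x_\infty}=H_0,\qquad x_\infty[k]=\bigcup_mA_m[k]H_0.
\]

\begin{lemma}\label{l:key}
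If $x'\in\Omega$ and $H_{x'}=H_0$, then $\sup_{i\in\N}d_i(x'[i],x_\infty[i])<\infty$.
\end{lemma}

\begin{proof}
We claim that for every even $n$, with $k=k(n)$,
\begin{equation}\label{e:alt}
d_n(x'[k],x_\infty[k])<\beta\qquad\text{or}\qquad d_n(x'[n],x_\infty[n])<\gamma_k.
\end{equation}
This suffices, because $d_n(x'[m],x_\infty[m])$ is non-decreasing in $n$ and in $m$. Indeed, if the first alternative occurs for arbitrarily large $k$, the supremum is at most $\beta$. Otherwise, there is $k$ such that the second holds for all $n$ with $k(n)=k$, and the supremum is at most $\gamma_k$.

To prove \eqref{e:alt}, we use the notation of Section~\ref{s:step}. Pick $p'\in x'[n+1]$ with $d(o,p')\le R_{n+1}$. By (U1) and \eqref{e:D}, for $i=1,2,3$ there are $f_i\in F$ and $w_i\in D$ with $d_n(f_it_ip',w_i)<\beta$. We have $f_it_ip'\in x'[k]$ and $D^*\sub x_\infty[k]$, so the first alternative holds if some $w_i$ lies in $D^*$.

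Suppose that none does. Each $w_i$ is then within $r_n+s_n$ of $A_{n+1}[0]p_i$ for some $p_i\in Po$. By \eqref{e:content} and the definition of $C$, there are $e_i\in T\cup E$ with
\[
d(t_ip',e_ip_i)\le C.
\]
Thus $d(p',p_i)\le\tau+C+r_{n+1}\le s_{n+1}/2$, and the three points $p_i$ are one and the same point $p$. By (U1), $Tp'$ is $2C$-separated, so the $e_i$ are distinct. Moreover, $d(e_ip,e_jp)\le2\tau+2C$.

By (U2), the $e_i$ cannot all lie in $E$, since clusters have at most two elements. Nor can we have $e_i\in E$ and $e_j\in T$, as this would give $d(p,e_ip)\le3\tau+2C<L$. Hence $\{e_1,e_2,e_3\}=T$. Now $d(e_2p,e_3p)\le d(t_2p',t_3p')+2C$, so (U1) shows that neither $e_2$ nor $e_3$ equals $1$. Therefore $e_1=1$ and $d(p,p')\le C$. As $p\in x_\infty[n+1]$ and $p'\in x'[n+1]$, the claim follows from (U3) and \eqref{e:content}.
\end{proof}

Write $x\le y$ if $H_x=H_y$ and $x[k]\sub y[k]$ for all $k$. This is a closed, invariant partial order on $\Omega$. Since the $A_m$ increase and the $\overline{U_m}$ shrink to $H_0$, we have
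\begin{equation}\label{e:above}
\text{if }y_i\to y\text{ in }\Omega\text{ and }1\in y_i[i]\text{ for all }i,\text{ then }y\ge x_\infty.
\end{equation}
In particular, every subflow of $\Omega$ contains a point $y\ge x_\infty$. The stabilizer of such a point is exactly $H_0$. Indeed, if $gy=y$, then both $o$ and $go$ belong to $y[k]$ for all $k$, and $s_k\to\infty$.

Fix a minimal subflow $M$ of the orbit closure of $x_\infty$.

\begin{lemma}\label{l:M}
Every minimal subflow $Y$ of $\{(x,x')\in M^2:H_x=H_{x'}\}$ is contained in $\Delta_\gamma$ for some $\gamma$.
\end{lemma}

\begin{proof}
Choose $(x,x')\in Y$ with $x\ge x_\infty$. By Lemma~\ref{l:key}, there are $\gamma$, $a_i\in x[i]$ and $g_i\in B_\gamma$ such that $g_ia_i\in x'[i]$ and $d_i(a_io,g_ia_io)\le\gamma$. Along a subsequence, $g_i\to g$ and $(a_ix,a_ix')\to(y,y')\in Y$. By \eqref{e:above}, $y\ge x_\infty$ and $gy'\ge x_\infty$. The stabilizers of the points $a_io$ tend to $H_0$, so $d(to,tgo)\le\gamma$ for all $t\in G$. Replacing $t$ by $tg^{-1}$ and using that $H_0$ fixes $x_\infty$, we get $(x_\infty,g^{-1}x_\infty)\in\Delta_\gamma$.

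By compactness and Zorn's lemma, $(M,\le)$ has a maximal element $z$. Choose $h_i\in G$ with $h_ix_\infty\to z$. We may assume that $h_ig^{-1}x_\infty\to z'$ and $(h_iy,h_iy')\to(v,v')\in Y$. Then $(z,z')\in\Delta_\gamma$. In particular, $z'$ is in the orbit of $z$, so it too is a maximal element of $M$. Since $v\ge z$ and $v'\ge z'$, it follows that $(v,v')=(z,z')$. Thus $Y$ meets $\Delta_\gamma$, and minimality gives $Y\sub\Delta_\gamma$.
\end{proof}

It remains to correct the stabilizers. An extension of flows is \emph{irreducible} if every non-empty open set contains a fiber. An irreducible extension of a minimal flow is minimal, and it is a proximal extension \cite{AG}. We use the following result.

\begin{theorem}[Le Boudec--Tsankov {\cite[Theorem~1.1 and Corollary~1.4]{LT}}]\label{t:LT}
Every minimal flow $M$ of a locally compact group has an irreducible extension $\hat M$ whose stabilizer map is continuous. The image of this map is the stabilizer URS of $M$.
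\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p:construction}]
Let $\hat M\to M$ be as in Theorem~\ref{t:LT}. For $x\in\hat M$, let $H_x$ be the subgroup attached to its image in $M$. The set $\{x\in\hat M:G_x\le H_x\}$ is closed and invariant. It is non-empty because $M$ contains a point above $x_\infty$, so it equals $\hat M$.

Conversely, suppose that $h\in H_x$ and $hx\ne x$. There are open sets $O\ni x$ and $V\ni h$ such that $VO\cap O=\emptyset$ and $H_y\cap V\ne\emptyset$ for all $y\in O$. The set $O$ contains the fiber over some $z\in M$. This fiber is preserved by $H_z$, which meets $V$, a contradiction. So $G_x=H_x$ for all $x\in\hat M$.

The set $\{(g,x)\in G\times\hat M:g\notin H_x\}$ is $\sigma$-compact, as it is the preimage of an open subset of $G\times\cH$ under a proper map. It is covered by the open sets $\{(g,x):f(gx)\ne f(x)\}$ with $f\in C(\hat M)$, hence by countably many of them. The corresponding functions, together with $C(M)$, generate a separable invariant $C^*$-subalgebra of $C(\hat M)$. Its spectrum $X$ is a metrizable realization of $\cH$ and an irreducible extension of $M$.

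By irreducibility, for every $\eps>0$ the points of $M$ whose fiber in $X$ has diameter $<\eps$ form a dense open set. So some $z\in M$ has a one-point fiber, and $X\to M$ is bijective over the orbit $Gz$. Let $Y\sub X^2$ be a minimal subflow made of pairs with equal stabilizers, and choose $(x,x')\in Y$ with $x$ above $z$. By Lemma~\ref{l:M}, the image of $(x,x')$ lies in some $\Delta_\gamma$, and hence in $Gz\times Gz$. Therefore $(x,x')\in\Delta_\gamma$ and $Y\sub\Delta_\gamma$. This shows that $X$ is tight.
\end{proof}

\subsection{Case of a slow normalizer}\label{s:slow}
We derive (P1) and (P2) from a condition on the group $\Lambda=N/H_0$, which we identify with the closed subset $No$ of $Z$. By Lemma~\ref{l:basic}\ref{b:cont}, the metrics $d_n$ are right-invariant on $\Lambda$.

\begin{defn}
A locally compact group $\Gamma$ is \emph{slow} if there are an identity neighborhood $V_0$ and finite sets $F_j\sub\Gamma$ with $|F_j|\to\infty$ and $F_jF_j^{-1}\cap V_0=\{1\}$ such that the following holds. For every identity neighborhood $V$, every compact subset of $\Gamma$ can be covered by $e^{o(|F_j|)}$ sets $O$ that satisfy $sOO^{-1}s^{-1}\sub V$ for all $s\in F_jF_j^{-1}$.
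\end{defn}

Call a subgroup $K\le\Lambda$ \emph{uniformly bounded} if there is $\beta_0$ such that $d(to,tgo)\le\beta_0$ for all $t\in G$ and all $g\in N$ with $go\in K$.

\begin{prop}\label{p:slow}
Suppose that $Z$ is not compact and that $\Lambda$ has a uniformly bounded compact normal subgroup $K$ such that $\Lambda/K$ is trivial or slow. Then \textup{(P1)} and \textup{(P2)} hold with $\beta=\beta_0+2$.
\end{prop}

The proof rests on a combinatorial lemma. An \emph{$m$-demand} in a graph is a family of $m$ pairwise disjoint independent sets of size $1$ or $2$, called its \emph{options}.

\begin{lemma}\label{l:LLL}
For every $q$, there are $\eta>0$ and $m_0$ with the following property. Consider finitely many $m$-demands, $m\ge m_0$, in a graph of degree at most $q$. If each vertex occurs in at most $e^{\eta m}$ demands, then some finite independent set contains an option of every demand.
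\end{lemma}

\begin{proof}
We may assume that the graph is finite. Mark the vertices independently with probability $1/2$, and keep the marked vertices that have no marked neighbor. The kept set is independent. A given option is kept with probability at least $2^{-2q-2}$, and this event depends only on the marks within distance $1$ of the option.

At most $J=2(q+1)^2$ vertices lie within distance $2$ of an option. Hence every demand has at least $m/J$ options whose events depend on disjoint sets of marks. So the demand fails with probability at most $e^{-2\eta m}$, where $2\eta=2^{-2q-2}/J$. Its failure is jointly independent of the failures of all but at most $mJe^{\eta m}$ other demands. For large $m$, we have $e\cdot e^{-2\eta m}(mJe^{\eta m}+1)\le1$. This is the hypothesis of the symmetric Lov\'asz local lemma \cite[Corollary~5.1.2]{AS}, so with positive probability no demand fails.
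\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:slow}]
Suppose first that $K=\Lambda$. For (P2), take $E=\{u\}$ with $uo\in Z_U$ far from $o$. For (P1), take $F=\{1\}$. By Lemma~\ref{l:basic}\ref{b:lim}, if $U'\sub U$ is small enough, any $z,w\in Z_{U'}$ with $d(z,w)\le R$ satisfy $d_n(z,w)<\beta$. So we can let $D$ be a maximal $R$-separated subset of $Z_{U'}\cap B_Lo$.

Now suppose that $\Lambda/K$ is slow, and put $\beta_1=\beta_0+1$. For every $R$, there are finite sets $F_j\sub N$ with $1\in F_j$ and $|F_j|\to\infty$, such that $F_jo$ is $R$-separated and the following holds.
\begin{enumerate}[label=(S)]
\item For every $n$, every compact $Q\sub N$ can be partitioned into $e^{o(|F_j|)}$ \emph{cells} so that $d_n(sgo,sg'o)<\beta_1$ whenever $g,g'$ are in the same cell and $s\in F_jF_j^{-1}$.
\end{enumerate}
To obtain them, lift to $N$ the sets in the definition of slowness. For $f$ in such a set, the number of $f'$ in it with $d(fo,f'o)\le R$ is bounded independently of $f$ and $j$, because the elements $f'f^{-1}$ project to a uniformly discrete family in a fixed compact subset of $\Lambda/K$. We can therefore pass to $R$-separated subsets of proportional size, and translate them on the right so that they contain $1$. For (S), apply the definition to the image $V$ of $\{v\in N:d_n(vo,o)<1\}$ in $\Lambda/K$. Every $h\in N$ that projects into $V$ satisfies $d_n(ho,o)<1+\beta_0$, and $d_n(sgo,sg'o)=d_n(sgg'^{-1}s^{-1}o,o)$.

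\smallskip
\emph{Proof of \textup{(P1)}.} We may assume that $R\ge2$. Let $P$ be a maximal subset of $Z_U$ that is $1$-separated for $d_n$. Join two points of $P$ if their $d$-distance is at most $R$. By Lemma~\ref{l:basic}\ref{b:unif} and \ref{b:geom}, this graph has bounded degree. Let $F=F_j$ with $j$ large, let $\nu=e^{o(|F|)}$ be the number of cells of $N\cap B_2$, and put
\[
\sigma(z,w)=\max_{f\in F}d_n(fz,fw).
\]
Since $F\sub N$, we can choose $U'$ so that $Fz$ is an $R$-separated subset of $Z_U$ for all $z\in Z_{U'}$.

If $U'$ is small enough, there are no $f\in F$ and $z_0,\dots,z_\nu\in Z_{U'}$ such that $\sigma(z_i,z_l)\ge\beta_1$ and $d(fz_i,fz_l)\le2$ for all $i\ne l$. Otherwise, write $fz_i=g_ifz_0$ with $g_i\in B_2$ and let $U'$ shrink to $H_0$. By Lemma~\ref{l:basic}\ref{b:cont} and \ref{b:lim}, we get in the limit $f\in F$ and $g_0,\dots,g_\nu\in N\cap B_2$ with
\[
\max_{f'\in F}d_n(f'f^{-1}g_io,f'f^{-1}g_lo)\ge\beta_1\qquad(i\ne l).
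\]
This is impossible, as two of the $g_i$ share a cell. Fix such a $U'$.

Given $L$, let $I$ be a maximal subset of $Z_{U'}\cap B_Lo$ whose distinct points satisfy $\sigma\ge\beta_1$. It is finite. For $z\in I$ and $f\in F$, choose a point of $P$ within $d_n$-distance $1$ of $fz$. For fixed $z$, these points are distinct, so they form an $|F|$-demand. By the previous paragraph, each vertex occurs in at most $|F|\nu=e^{o(|F|)}$ demands. If $j$ was taken large enough (independently of $L$), Lemma~\ref{l:LLL} gives a finite $R$-separated set $D\sub P$ with $d_n(Fz,D)\le1$ for all $z\in I$. By maximality of $I$, we have $d_n(Fz,D)<\beta_1+1=\beta$ on all of $Z_{U'}\cap B_Lo$.

\smallskip
\emph{Proof of \textup{(P2)}.} Choose $\ell$ so that every ball of radius $\ell$ meets $Z_U$, and put $\gamma=\theta+2\ell+\beta$. Given $n,L,Q$, let $n'=2n+\ell$ and take $F=F_j$ for $R=2$ and $j$ large. Choose $P$ with $F\sub P\sub N$ such that $u\mapsto uo$ is a bijection from $P$ onto a maximal subset of $\Lambda$ that is $1$-separated for $d_{n'}$. We define a graph with two kinds of vertices, each of which carries a cluster.
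\begin{itemize}
\item Every $u\in P$ is a vertex, with cluster $\{u\}$.
\item Every pair $(u,v)\in P^2$ with $d(uo,vo)\le L$ and $d_n(uo,vo)>\theta+2\ell$ is a vertex. For such a pair, there is $t\in B_{n+\ell}$ with $tuo\in Z_U$ and $d(tuo,tvo)>\theta$. Fix one, and let the cluster be $\{tu,tv\}$. The points $tuo$ and $tvo$ have the same stabilizer, so $tvo\in Z_U$.
\end{itemize}
Join two vertices if their clusters, evaluated at $o$, come within distance $L$ of each other. Call a vertex \emph{forbidden} if its cluster comes within $L$ of $o$. By Lemma~\ref{l:basic}\ref{b:unif} and \ref{b:geom}, the degree and the number of forbidden vertices are bounded independently of $j$.

Partition $Q$ into cells by applying (S) with $n'$. Fix a cell and a point $g_0$ in it. For $f\in F$, choose $v=v(f)\in P$ with $d_{n'}(fg_0o,vo)\le1$. The map $f\mapsto v(f)$ is injective, and $d_{n'}(fgo,vo)<\beta$ for every $g$ in the cell. Attach an option to $f$ as follows; the inequalities stated hold for all $g$ in the cell.
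\begin{itemize}
\item If $d(fo,vo)>L$, take the two vertices $f$ and $v$. Then $d_n(fgo,vo)<\beta$.
\item If $(f,v)$ is a vertex, with cluster $\{tf,tv\}$, take this vertex. Then $d_n(tfgo,tvo)<\beta$.
\item Otherwise $d_n(fo,vo)\le\theta+2\ell$, and we take the vertex $f$. Then $d_n(fgo,fo)<\gamma$.
\end{itemize}
Each vertex lies in at most two of these options, and each option meets at most two others. So for large $j$, we can select $\lfloor|F|/4\rfloor$ disjoint options that avoid the forbidden vertices. This gives one demand per cell, hence $e^{o(|F|)}$ demands in all. Apply Lemma~\ref{l:LLL} to the graph without its forbidden vertices, and let $E$ be the union of the clusters of the resulting independent set. Condition (a) holds by the definition of the graph, and (b) by the three inequalities above.
\end{proof}

\subsection{Case of Lie groups}\label{s:lie}
We write $\Gamma^0$ for the identity component of a group $\Gamma$.

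\begin{lemma}\label{l:slowlie}
Infinite discrete groups, real Lie groups $\Gamma$ with $\Gamma^0$ non-compact, and non-compact $p$-adic Lie groups are slow.
\end{lemma}

\begin{proof}
In a discrete group, cover a compact set by singletons.

In the real case, there is $\xi$ in the Lie algebra $\mathfrak g$ such that $\ad\xi$ is nilpotent and $\exp(\R\xi)$ is not relatively compact. Indeed, any $\xi$ with $\ad\xi$ nilpotent and non-zero will do. If there is none, the nilradical is central. The radical $\mathfrak r$ is then nilpotent, since $[\mathfrak g,\mathfrak r]$ lies in the nilradical, and so it is central. A Levi factor has no non-zero nilpotent element, so it is compact. Thus $\Gamma^0$ is the product of its connected center and a compact group, and we can take $\xi$ central.

The subgroup $\exp(\R\xi)$ is closed and isomorphic to $\R$. Put $F_j=\{\exp(i\xi):i=0,\dots,j\}$. On $F_jF_j^{-1}$, the norm of $\Ad$ is bounded by a polynomial in $j$. So the sets $O$ can be taken to be balls of inverse polynomial radius for a right-invariant Riemannian metric, and polynomially many of them suffice.

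A $p$-adic Lie group of dimension $\delta$ has a compact open uniform pro-$p$ subgroup $V_0$, and the $p^i$-th powers in $V_0$ form an open subgroup of index $p^{i\delta}$ \cite[Chapters~4 and~8]{DDMS}. Let $S_j$ be increasing compact symmetric sets that exhaust $\Gamma$ and satisfy $V_0S_jV_0=S_j$. Let $F_j$ be a set of representatives for $V_0\backslash S_j$. The set $S_j^2=V_0F_jF_j$ is invariant under right multiplication by $V_0$ and consists of at most $|F_j|^2$ cosets. Hence $[V_0:V_0\cap s^{-1}V_0s]\le|F_j|^2$ for all $s\in F_jF_j^{-1}$.

Given an open subgroup $V\le V_0$, let $p^i$ be the largest power of $p$ not exceeding $[V_0:V]\,|F_j|^2$. Each subgroup $V_0\cap s^{-1}Vs$ has index at most $p^i$ in the pro-$p$ group $V_0$, so it contains all $p^i$-th powers. The intersection of these subgroups therefore has index polynomial in $|F_j|$, and its right cosets serve as the sets $O$.
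\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lie}]
It is enough to find $H_0$ and $K$ as in Proposition~\ref{p:slow}. By the first part of Lemma~\ref{l:basic}\ref{b:room}, to show that a subgroup is uniformly bounded, it suffices to bound $d(to,tgo)$ for $to\in Z_U$, where $U$ is any non-empty open set.

Suppose first that $N_G(H)/H$ is compact for every $H\in\cH$. The map $H\mapsto N_G(H)$ is the stabilizer map of the metrizable flow $\cH$, so its continuity points form an invariant dense $G_\delta$ set $\cH_c$ \cite[Proposition~1.2]{GW}. The sets $\{H\in\cH_c:N_G(H)\sub B_rH\}$, $r\in\N$, are closed in $\cH_c$ and cover it. By Baire's theorem, one of them contains $U\cap\cH_c$ for some non-empty open $U$. Take $H_0\in\cH_c$. If $g\in N$ and $to\in Z_U$, then $tgt^{-1}\in N_G(G_{to})\sub B_rG_{to}$, so $d(to,tgo)\le r$. Thus $K=\Lambda$ works.

Otherwise, choose $H_0$ with $\Lambda$ non-compact. The image $K_0$ of $W\cap N$ in $\Lambda$ is compact and normal. It is uniformly bounded because $W$ is compact and normal in $G$. The group $\Lambda/K_0$ is a quotient of the closed subgroup $NW/W$ of $G/W$, so it is a non-compact real or $p$-adic Lie group. By Lemma~\ref{l:slowlie}, $K=K_0$ works unless this group is real with compact identity component.

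In that case, let $K$ be the preimage of $(\Lambda/K_0)^0$ in $\Lambda$. Then $K$ is compact and open, and $\Lambda/K$ is infinite and discrete, hence slow. As $\Lambda/\Lambda^0K_0$ is totally disconnected, $K=\Lambda^0K_0$. It remains to show that $\Lambda^0$ is uniformly bounded.

Let $\tilde K\sub N$ be a compact set that contains $1$ and satisfies $\tilde Ko=K$. Choose $c$ with $0<c<d(K,\Lambda\setminus K)$. For $H$ in some neighborhood $U$ of $H_0$, no $g\in N_G(H)$ satisfies $d(gH,\tilde KH)=c$. Indeed, such elements could be taken in $B_c\tilde K$, and a limit of them would be an element $g\in N$ with $d(go,K)=c$. By connectedness, $d(gH,\tilde KH)<c$ on the identity component of $N_G(H)/H$ for all $H\in U$. If $to\in Z_U$, conjugation by $t$ carries $\Lambda^0$ to this component for $H=G_{to}$. So $d(to,tgo)\le c+\max_{a\in\tilde K}\nm a$ whenever $go\in\Lambda^0$.
\end{proof}

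The proof of Theorem~\ref{t:main} is now complete.

\begin{remark}
The same argument gives a tight metrizable realization, for arbitrary $G$, if $N_G(H)/H$ is slow for one $H\in\cH$ or compact for all $H\in\cH$. This covers, for instance, every URS that consists of open subgroups.
\end{remark}

\begin{remark}\label{r:small}
Every factor map $\pi\colon X\to X'$ from a tight realization of $\cH$ to another realization of $\cH$ is proximal. Indeed, $G_x\le G_{\pi(x)}$, with equality when $G_x$ is maximal in $\cH$ for inclusion. Maximal elements exist by compactness, so equality holds everywhere by continuity and minimality. An almost periodic pair in a fiber of $\pi$ therefore has the form $(x,gx)$ with $g\in G_{\pi(x)}=G_x$.
\end{remark}

\section{Stabilizers of proximal flows}

\subsection{The ICC condition}
Call a realization \emph{relatively proximal} if any two points with the same stabilizer are proximal. The next two lemmas hold for arbitrary $G$.

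\begin{lemma}\label{l:pinched}
Let $X$ be a realization of $\cH$, let $x\in X$, and let $g\in N_G(G_x)$ be bounded. Then $x$ and $gx$ are proximal if and only if $g$ is pinched. Consequently, if $X$ is relatively proximal, then $\cH$ is ICC, and the converse holds if $X$ is tight.
\end{lemma}

\begin{proof}
If $g$ is pinched, then $t_igx=v_it_ix$ for some $t_i\in G$ and $v_i\to1$, so $x$ and $gx$ are proximal. Conversely, let $H=G_x$ and suppose that $t_ix$ and $t_igx$ both tend to $z$ along a net. As $g$ is bounded, we may assume that $t_igx=a_it_ix$ with $a_i\to a$. Then $a\in G_z$. Since $G_{t_ix}\to G_z$, we get $d(t_iH,t_igH)\to d(G_z,aG_z)=0$, so $g$ is pinched.

This shows that $\cH$ is ICC if $X$ is relatively proximal. If $X$ is tight and $\cH$ is ICC, every almost periodic pair with equal stabilizers is proximal, hence diagonal. As the orbit closure of any pair with equal stabilizers contains such a pair, $X$ is relatively proximal.
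\end{proof}

\begin{lemma}\label{l:absolute}
A URS $\cH$ is the stabilizer URS of a minimal proximal flow if and only if it is proximal and has a relatively proximal realization.
\end{lemma}

\begin{proof}
A proximal extension of a proximal flow is proximal, which gives one implication. For the other, let $M$ be a minimal proximal flow with stabilizer URS $\cH$. The flow $\hat M$ of Theorem~\ref{t:LT} is proximal and is a realization of $\cH$. Its factor $\cH$ is therefore proximal as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:proximal}]
By Propositions \ref{p:construction} and \ref{p:lie}, $\cH$ has a tight metrizable realization. Apply the two lemmas.
\end{proof}

\begin{remark}\label{r:one}
The ICC condition can be tested on any single $H_0\in\cH$. Suppose that $H\in\cH$ and $g\in N_G(H)$ satisfy $0<\delta\le d(tH,tgH)\le\gamma$ for all $t$. Choose $a_i$ with $a_iHa_i^{-1}\to H_0$ and write $a_igH=g_ia_iH$ with $g_i\in B_\gamma$. Any limit point of the $g_i$ normalizes $H_0$ and satisfies the same inequalities relative to $H_0$.
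\end{remark}

\begin{example}
The following two URSs are both copies of the projective line, so they are proximal.

In $\SL_2(\R)$, consider the conjugates of the upper unipotent subgroup $H$. On $G/H=\R^2\setminus\{0\}$, the map $v\mapsto2v$ is given by an element of $N_G(H)$ that is bounded and not pinched. So this URS does not come from a proximal flow.

In $\R^2\rtimes\SL_2(\Z)$, consider the lines through the origin in $\R^2$. Take $H=\R e$, where $e$ is a unit vector whose direction is fixed only by $\pm1$. Then $N_G(H)/H=\R\rtimes\{\pm1\}$, and the reflections are unbounded. Every translation $v$ is pinched: for $a\in\SL_2(\Z)$, the Euclidean distance from $av$ to the line $\R ae$ is $|\det(v,e)|/|ae|$, which can be made arbitrarily small. So this URS does come from a proximal flow, although $N_G(H)/H$ is virtually abelian.
\end{example}

\subsection{Case of locally compact groups}
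We return to the notation of Section~\ref{s:cov}, with $H_0\in\cH$ arbitrary.

\begin{theorem}\label{t:general}
For a URS $\cH$ of a second countable locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item\label{g:1} $\cH$ has a relatively proximal realization.
\item\label{g:2} $\cH$ has a metrizable relatively proximal realization.
\item\label{g:3} For all $R,\eps>0$ and every neighborhood $U$ of $H_0$, there are an $R$-separated set $D\sub Z_U$, a finite set $F\ni1$ that $f\mapsto fo$ maps injectively into $D$, and a neighborhood $U'$ of $H_0$, such that $d(Fz,D)<\eps$ for all $z\in Z_{U'}$.
\end{enumerate}
In particular, $\cH$ is the stabilizer URS of a minimal proximal flow if and only if it is proximal and satisfies \ref{g:3}.
\end{theorem}

\begin{proof}
The implication \ref{g:2}$\Rightarrow$\ref{g:1} is trivial, and the last sentence follows from the equivalence and Lemma~\ref{l:absolute}.

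\ref{g:1}$\Rightarrow$\ref{g:3}. Let $X$ be such a realization. Identify $Z$, as a $G$-set, with the orbit of a point $o\in X$ whose stabilizer is $H_0$. There is an open set $O\ni o$ in $X$ with $\stab(O)\sub U$, such that any two points of $O\cap Z$ at distance at most $R$ are at distance less than $\eps/2$. Otherwise, there would be nets $z_i\to o$ and $g_iz_i\to o$ in $X$ with $g_i\to g$ and $d(z_i,g_iz_i)\ge\eps/2$. Then $go=o$, which contradicts Lemma~\ref{l:basic}\ref{b:cont}. Let $D\ni o$ be a maximal $R$-separated subset of $O\cap Z$. Every point of $O\cap Z$ is at distance less than $\eps/2$ from $D$.

If $G_x=H_0$, then by proximality and minimality there is $t$ with $tx,to\in O$. By compactness, there are a finite set $T$ with $To\sub O$ and a neighborhood $U'$ of $H_0$ such that $Tx$ meets $O$ whenever $G_x\in U'$. Choose a finite set $F\ni1$, mapped injectively into $D$, with $d(to,Fo)<\eps/2$ for all $t\in T$. After shrinking $U'$, we have $d(tz,Fz)<\eps/2$ for all $t\in T$ and $z\in Z_{U'}$. Hence $d(Fz,D)<\eps$ on $Z_{U'}$.

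\ref{g:3}$\Rightarrow$\ref{g:2}. First, $\cH$ is ICC. If not, Remark~\ref{r:one} gives $g\in N$ with $0<\delta\le d(to,tgo)\le\gamma$ for all $t$. Apply \ref{g:3} with $\eps=\delta$ and $R=\gamma+\delta$. As $go\in Z_{U'}$, there are $f\in F$ and $w\in D$ with $d(fgo,w)<\delta$. Then $0<d(fo,w)<R$, which is impossible since $fo\in D$.

By Proposition~\ref{p:construction} and Lemma~\ref{l:pinched}, it remains to check (P1) and (P2), with $\beta=1$, when $Z$ is not compact. For (P1), apply \ref{g:3} with $\eps=\eps_n$, shrink $U'$, and intersect $D$ with a large ball.

For (P2), the value of $\gamma$ will play no role. Choose $t$ with $to\in Z_U$ and $d(o,to)>L$. Apply \ref{g:3} to $R=L+2\nm t$, $\eps=\eps_{n+\nm t}$ and the neighborhood $t^{-1}Ut$ of $H_0$. Enlarge $F$ to a finite set $E_0$, still mapped injectively into $D$, such that $E_0o$ contains all points of $D$ within $\eps$ of $FQo$. Then $E=tE_0$, partitioned into singletons, satisfies (a), and $d_n(Ego,Eo)<1$ for every $g\in Q$.
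\end{proof}

\subsection{Sharpness of the hypotheses}\label{s:sharp}
We first check that some assumption on the group is needed in Theorem~\ref{t:main} and Corollary~\ref{c:proximal}.

\begin{example}
Let $G$ be the automorphism group of the $3$-regular tree and let $\cH$ be the trivial URS. A non-trivial automorphism moves an end, so it moves some vertices arbitrarily far. The identity is thus the only bounded element. Hence $\cH$ is ICC, and a flow as in Theorem~\ref{t:main} would be proximal.

However, condition \ref{g:3} of Theorem~\ref{t:general} fails. Fix a vertex $v$. Choose $\eps$ so that $B_\eps$ fixes $v$, and $R$ so that every element outside $B_R$ moves $v$ by at least $3$. If $F\sub D$ were as in \ref{g:3}, the vertices of $S=D^{-1}v$ would be at mutual distances at least $3$, and we would have $gS\cap S\ne\emptyset$ for every $g\in G$. Root the tree at a vertex outside $S$. Each vertex has at least two children, of which at most one lies in $S$. We can therefore build, level by level, an automorphism that fixes the root and maps no vertex of $S$ into $S$. This is a contradiction.
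\end{example}

Next, the minimality of $\cH$ cannot be dropped from Theorem~\ref{t:main}, even for countable abelian groups.

\begin{prop}
Let $G=\bigoplus_\N\Z/2\Z$ and let $X$ be a metrizable flow whose stabilizer map is continuous and has image $\Sub(G)$. Then there are $x,x'\in X$ with $G_x=G_{x'}$ such that $x'$ is proximal to no point of $Gx$.
\end{prop}

\begin{proof}
Suppose not. If $(x,x')$ is almost periodic, then so is $(gx,x')$ for every $g$, because $G$ is abelian. Hence every almost periodic pair with equal stabilizers lies in a single orbit. Let $(e_i)$ be the standard basis of $G$. For $S\sub\N$, let $G_S$ be the span of $\{e_i:i\in S\}$, and let $X_S$ be the set of points with stabilizer $G_{\N\setminus S}$. If $S$ is finite, all pairs in $X_S$ are periodic, so $X_S$ is a single $G_S$-orbit.

Fix a metric on $X$, a finite set $S$ and $\eps>0$. We claim that for infinitely many $i$, some element of $e_i+G_S$ moves every point of $X_{S\cup\{i\}}$ by less than $\eps$. Choose $x_i\in X_{S\cup\{i\}}$. Along a subsequence, $x_i\to x$ and $e_ix_i\to ax$, where $x\in X_S$ and $a\in G_S$. The set $X_{S\cup\{i\}}$ consists of the points $bx_i$ and $b(e_i+a)x_i$ with $b\in G_S$. For each $b$, these two points are exchanged by $e_i+a$, and both tend to $bx$. This proves the claim.

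For fixed $g$ and $\eps$, the sets $S\sub\N$ such that $g$ moves every point of $X_S$ by less than $\eps$ form an open subset of $2^\N$, by compactness. So by applying the claim repeatedly with sufficiently large indices, we obtain an infinite set $S$ and non-zero elements $g_j\in G_S$ that converge uniformly to the identity on $X_S$.

Let $Y\sub X_S$ be minimal and let $x\in Y$. No $g_j$ acts trivially on $Y$. Thus the uniform closure of the image of $G$ in $C(Y,Y)$ is complete and has no isolated points, so it is uncountable. Its elements $\psi$ commute with $G$. Each of them is therefore determined by $\psi(x)$, and each pair $(x,\psi(x))$ is almost periodic. These uncountably many points $\psi(x)$ must all lie in the countable set $Gx$, a contradiction.
\end{proof}

\end{document}
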